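# Spatial structure of the superfluid Fermi gas beyond mean field: pair function, one-body density matrix and spin correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exponential decay and the oscillations of the pair function and of the one-body density matrix at the BEC-BCS crossover are known within BCS theory. We derive them for the full contact Hamiltonian in the BEC limit, as an expansion in $\varepsilon=(n_Ba^3)^{1/2}$, where $n_B$ is the dimer density. Both functions are an exponential times a Bessel function. Their common wavenumber is $\sqrt{8\pi n_Ba}\,(1+1.68\,\varepsilon)$. The correction is of Lee-Huang-Yang order, is obtained in closed form, and is absent in mean field. We also find that the spin density correlation is not given by Wick's theorem even as $\varepsilon\to0$: dimer exchange reverses the sign of its first many-body term. Within mean field, and for the whole crossover, we prove error bounds that are uniform in the coupling and locate every node of the two correlation functions.

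## I. Introduction

How far the two partners of a fermion pair remain correlated is a basic question about the BEC-BCS crossover. Obeso-Jureidini and Romero-Rochín [1] studied it in the BCS-Leggett state through three functions: the variational pair wavefunction and the density correlations of like and unlike spins. Their numerical fits showed exponential decay, a common wavenumber, and a nested pattern in which the two correlations oscillate out of phase. The analysis was extended to two dimensions [2] and to finite-range potentials [3], and the mean-field decay length also appears in Ref. [4]. Castin [5] then derived the leading large-distance form of the normal and anomalous averages, at zero and finite temperature.

All these results on the decay length and the wavenumber are mean-field ones. Collective modes have been included in the density correlations [5,6], and they give the total density correlation an algebraic phonon tail. The theory of Ref. [5], however, leaves the spin correlation at its BCS value. On the BEC side, the equation of state [7] and the pair function [8] have been expanded to low orders in the density. A finite order of such an expansion cannot describe the oscillations, because all orders are comparable at the first node. Fluctuation corrections to the quasiparticle spectrum have been studied at real momenta [9], whereas the spatial decay is governed by a complex momentum.

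Here we determine this complex momentum for the full Hamiltonian in the BEC limit. The key observation is that a fermion line spanning a large distance is almost straight and sees the dimer gas as frozen. This reduces the problem to a two-level system in a random field, which allows us to sum all orders in the condensate and then add the Bogoliubov fluctuations. We borrow the eikonal approximation of Glauber and Andreev [10] and apply it at imaginary momentum. The same picture gives the spin correlation.

Section II fixes the notation and states the known results that we use. Section III contains a theorem on the mean-field functions at all distances and couplings. Sections IV and V contain the main results. They are asymptotic expansions, derived by power counting as is usual for dilute gases, and not mathematical theorems on the $N$-body ground state. The proof of the theorem and two integrals are in the Appendix.

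## II. The contact interaction gas

We consider a balanced gas of density $n=2n_B$ and scattering length $a$ at zero temperature, with $\hbar=2m=1$. The one-body density matrix and the pair function are

$$g_{\uparrow\uparrow}(r)=\langle\psi^\dagger_\uparrow(\vec r)\psi_\uparrow(0)\rangle,\qquad g_{\uparrow\downarrow}(r)=\langle\psi_\uparrow(\vec r)\psi_\downarrow(0)\rangle ,$$

with the phase chosen so that $g_{\uparrow\downarrow}>0$ at short distance. The connected density correlations are $G_{\sigma\sigma'}$, and the spin correlation is $G_s=G_{\uparrow\uparrow}-G_{\uparrow\downarrow}$.

**Mean field.** In the BCS state $g_{\uparrow\uparrow}$, $g_{\uparrow\downarrow}$ and the variational wavefunction $\phi_{\rm BCS}$ are the Fourier transforms of $v_k^2$, $u_kv_k$ and $v_k/u_k$. For $r>0$, Wick's theorem gives $G_{\uparrow\downarrow}=g_{\uparrow\downarrow}^2$ and $G_{\uparrow\uparrow}=-g_{\uparrow\uparrow}^2$. Let

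$$k_0=\kappa+iq=\sqrt{\mu+i\Delta},\qquad \kappa,q>0 .$$

At fixed coupling and $r\to\infty$, Ref. [5] finds

$$g_{\uparrow\downarrow}\simeq \frac{Ae^{-qr}}{r^{3/2}}\sin(\kappa r+\gamma),\qquad g_{\uparrow\uparrow}\simeq-\frac{Ae^{-qr}}{r^{3/2}}\cos(\kappa r+\gamma),\tag{1}$$

with $A=\sqrt{\Delta|k_0|}/(4\pi^{3/2})$ and $\gamma=\frac12\arg k_0$.

**The dilute dimer gas.** For $a>0$ and $\varepsilon=(n_Ba^3)^{1/2}\ll1$ we use three standard facts about the full Hamiltonian.

(i) The vacuum pair propagator is the two-body $T$-matrix, whose dimer pole has residue $\lambda^2=32\pi/a$. By Galilean invariance, its dependence on distance at imaginary time $\tau$ is the factor $e^{-r^2/2\tau}$. With energies measured from the dimer level,

$$D_0(r,\tau)\simeq\lambda^2\,\theta(\tau)\,(2\pi\tau)^{-3/2}e^{-r^2/2\tau},\qquad \tau\gg a^2 .\tag{2}$$

(ii) There is no three-body bound state, and the dimer-dimer scattering length is $a_{dd}=\alpha a$ with $\alpha=0.60$ [11].

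(iii) At momenta $p\ll1/a$ the pair field is $\lambda\Phi$, where $\Phi$ is the field of a dilute Bose gas of mass $2m$ and scattering length $a_{dd}$. Bogoliubov theory describes it through Lee-Huang-Yang order [7]. Thus

$$\mu\simeq-\frac1{a^2}+2\pi a_{dd}n_B,\qquad n_0\simeq n_B\Big[1-\frac{8\alpha^{3/2}}{3\sqrt\pi}\,\varepsilon\Big].\tag{3}$$

Write $\Phi=\sqrt{n_0}+\delta\Phi$. The normal-ordered equal-time correlators of $\lambda\,{\rm Re}\,\delta\Phi$ and $\lambda\,{\rm Im}\,\delta\Phi$ are

$$C_1(p)=\frac{\lambda^2}{4}(S_p-1),\qquad C_2(p)=\frac{\lambda^2}{4}\Big(\frac1{S_p}-1\Big),\qquad S_p=\frac{p}{\sqrt{p^2+p_h^2}},\tag{4}$$

with $p_h^2=16\pi n_Ba_{dd}$. The mixed correlator vanishes.

## III. Mean-field functions at all distances

Equation (1) requires $qr\gg1$, which in the BCS regime means exponentially many oscillations. The following theorem has no such restriction. Here $K_0$ and $K_1$ are modified Bessel functions.

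**Theorem.** *Let $\mu$ be real, $\Delta>0$ and $x=\kappa r>0$.*

*(a) The three functions are*

$$g_{\uparrow\downarrow}=\frac{\Delta K_0(qr)}{4\pi^2r}\,{\rm Im}\Big[(k_0/\kappa)^{1/2}e^{ix}(1+\eta_0)\Big],$$

$$g_{\uparrow\uparrow}=-\frac{\Delta K_1(qr)}{4\pi^2r}\,{\rm Re}\Big[(k_0/\kappa)^{1/2}e^{ix}(1+\eta_1)\Big],\tag{5}$$

$$\phi_{\rm BCS}=-\frac{\kappa K_1(qr)}{\pi^2r^2}\,{\rm Im}\Big[(k_0/\kappa)^{3/2}e^{ix}(1+\eta_2)\Big],$$

*where $|\eta_j|\le 3/x+5/x^2$ at every coupling.*

*(b) For each integer $j\ge1$, $g_{\uparrow\downarrow}$ has exactly one zero with $j\pi-\pi/4<x<j\pi$, and $g_{\uparrow\uparrow}$ has exactly one zero with $j\pi<x<j\pi+\pi/2$. These zeros are simple, and there are no others.*

The proof is in the Appendix. Part (b) shows that the nested structure observed in Ref. [1] is exact: the nodes of $G_{\uparrow\downarrow}$ and $G_{\uparrow\uparrow}$ alternate strictly, from the first one on.

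Part (a) contains Eq. (1). It also shows that $\phi_{\rm BCS}^2$ has the envelope $r^{-5}e^{-2qr}$ at large distance, rather than the $r^{-2}$ prefactor used in the fits of Refs. [1,3]. In the BCS regime this envelope becomes $r^{-6}$ for $1/\kappa\ll r\ll1/q$.

## IV. Pair function and density matrix beyond mean field

We now turn to the full Hamiltonian, and set

$$\kappa_B=\sqrt{8\pi n_Ba},\qquad f(r)=\sqrt{\frac{n_B}{2\pi a}}\;\frac{e^{-r/a}}{r}.$$

For $\varepsilon\to0$ at fixed $x=\kappa_Br$ we shall find

$$g_{\uparrow\downarrow}=f(r)\,[J_0(x)+O(\varepsilon)],\qquad g_{\uparrow\uparrow}=f(r)\,[J_1(x)+O(\varepsilon)].\tag{6}$$

For $x\gg1$ both functions keep the form (1), with a common amplitude and phase. The wavenumber and the decay rate are

$$\kappa=\kappa_B\,[1+c(\alpha)\,\varepsilon+O(\varepsilon^2)],\qquad c(\alpha)=\sqrt{\frac8\pi}\,\alpha B(\beta)-\frac{4\alpha^{3/2}}{3\sqrt\pi},\tag{7}$$

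$$q=\frac1a+n_Ba^2\Big[t_3+4\pi+\pi\alpha\big(3-4\beta-4e^{-\beta}\sinh\beta\big)+O(\varepsilon)\Big].\tag{8}$$

Here $\sinh\beta=\sqrt{2/\alpha}$, $t_3$ is a real three-body constant defined below, and

$$B(\beta)=\frac{\pi^2}4-2\sum_{j\ {\rm odd}}\frac{e^{-j\beta}}{j^2}+\sinh2\beta\;{\rm artanh}\,e^{-\beta}-\sinh\beta .\tag{9}$$

Error terms in this section and the next are understood up to logarithms. For $\alpha=0.60$ one has $B=2.116$ and $c=1.68$, so that

$$\kappa\simeq k_F\Big(\frac{4k_Fa}{3\pi}\Big)^{1/2}\big[1+0.22\,(k_Fa)^{3/2}\big].$$

Mean-field theory gives $c=0$.

**Exact representation.** Decouple the interaction with a pair field $\Delta(\vec r,\tau)$. The Nambu propagator is then $\langle{\cal K}^{-1}\rangle$, where

$${\cal K}=\partial_\tau+(-\nabla^2-\mu)\sigma_3+\Delta_1\sigma_1+\Delta_2\sigma_2,\qquad \Delta=\Delta_1-i\Delta_2,$$

and the average is taken with the exact weight of the pair field. At equal times and $r>0$,

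$$\langle{\cal K}^{-1}\rangle=-g_{\uparrow\uparrow}\sigma_3+g_{\uparrow\downarrow}\sigma_1 .\tag{10}$$

Every diagram consists of one open fermion line, whose vertices are joined by correlators of the pair field. At each vertex the line changes from particle to hole or back, and so reverses its direction in time.

**The line is almost straight.** Take $\vec r$ along $z$ and let $V=2/a$. A free segment of duration $t$ and displacement $(\vec\rho,z)$, at $\mu=-1/a^2$, has the propagator

$$(4\pi t)^{-3/2}e^{-(z^2+\rho^2)/4t-t/a^2}=e^{-z/a}\,(4\pi t)^{-3/2}\exp\Big[-\frac{(z-Vt)^2+\rho^2}{4t}\Big].\tag{11}$$

The factors $e^{-z/a}$ multiply to $e^{-r/a}$ along the line, wherever the vertices are. What remains is a diffusion with drift $V$. A piece of line of length $z\gg a$ therefore has total duration $z/V$, and it wanders sideways by about $\sqrt{az}$.

**Vacuum processes are local.** Consider a vacuum pair propagator that bridges a piece of line of length $z$ and total duration $t$. It lasts at most $t$, so by (i) it contributes a Gaussian factor no larger than $e^{-z^2/2t}$. Since

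$$\min_t\Big[\frac{(z-Vt)^2}{4t}+\frac{z^2}{2t}\Big]=(\sqrt3-1)\frac za ,$$

the bridged piece has length $O(a)$. Sums of such pieces act as local vertices, which we classify by their number of external dimer legs.

With fewer than two legs only two atoms are involved, and the bare line and bare vertex are already exact. With two legs we obtain $T_3\,\Phi^\dagger\Phi\,\sigma_3$. Here $T_3$ is the forward atom-dimer $T$-matrix at atomic momentum $k=i/a$, with the one-atom exchange removed because it is generated by two bare vertices. The collision energy is $2k^2/3=-2/(3a^2)$. This is below the atom-dimer threshold and, by (ii), there is no trimer pole. Hence $T_3$ is finite and real, and we write $T_3=2a\,t_3$. Vertices with $j$ legs are real as well, and by dimensional analysis they shift the momentum of the line by $O(\varepsilon^j/a)$.

**The medium is frozen.** The nonlocal part of the pair correlators varies on the length $1/p_h\sim1/\kappa_B$ and on the time $1/p_h^2$. Between two vertices a distance $z$ apart, the line has $\rho^2,|\tau|\lesssim az$. Up to a relative error $a/z$, which is $O(\varepsilon)$ for $z\sim1/\kappa_B$, these correlators may be evaluated on the axis and at equal times. They are normal ordered, because the vacuum part has already been counted.

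At fermionic frequency $\omega$ we can thus write

$$\sigma_3{\cal K}=-\nabla^2-\mu+n_BT_3+iM,\qquad M(z)=-\omega\sigma_3+\Delta_1(z)\sigma_2-\Delta_2(z)\sigma_1 .$$

For uniform $M$, the inverse of this operator is $e^{ikr}/4\pi r$, with

$$k=i\sqrt{-\mu+n_BT_3+iM}=\frac ia-\frac MV+i\Big[n_Ba^2(t_3-\pi\alpha)+\frac{a^3M^2}8\Big]+O(\varepsilon^3/a).\tag{12}$$

The bracket is real, of order $\varepsilon^2/a$, and proportional to the unit matrix. It therefore affects only the decay rate. For slowly varying $M$, the substitution $e^{-z/a}W$ gives $V\partial_zW=-iMW$. Apart from the damping by the bracket,

$$\langle{\cal K}^{-1}\rangle(r,\omega)=\frac{e^{-r/a}}{4\pi r}\,\langle W\rangle\,\sigma_3,\qquad W={\cal P}\exp\Big[-\frac iV\int_0^rM(z)\,dz\Big],\tag{13}$$

where ${\cal P}$ denotes ordering in $z$.

On the scale $1/\kappa_B$ one has $\delta\Phi/\sqrt{n_0}\sim\varepsilon^{1/2}$. The contributions to the momentum of the line are then as follows.

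| Contribution | Size | Affects |
|---|---|---|
| Condensate vertices | $\varepsilon/a$ | $\kappa$ |
| Second cumulant of $\delta\Phi$ | $\varepsilon^2/a$ | $\kappa$ and $q$ |
| Bracket in Eq. (12) | $\varepsilon^2/a$ | $q$ only |
| Higher cumulants, vertices with $j\ge3$, fluctuations of $\Phi^\dagger\Phi$, gradients, retardation | $\varepsilon^3/a$ | neglected |

**Leading order.** Put $\Delta_1=\Delta_0=\lambda\sqrt{n_0}$, $\Delta_2=0$ and $s=\sqrt{\omega^2+\Delta_0^2}$. Then

$$W\sigma_3=\cos(sr/V)\,\sigma_3+\frac{\Delta_0}{s}\sin(sr/V)\,\sigma_1+(\text{a term odd in }\omega).$$

We integrate over $\omega/2\pi$ with $\omega=\Delta_0\sinh t$. The $M^2$ term of Eq. (12) provides a convergence factor. Using $\int_0^\infty\sin(x\cosh t)\,dt=\frac\pi2J_0(x)$ and its derivative, Eq. (10) gives

$$(g_{\uparrow\downarrow},\,g_{\uparrow\uparrow})=\frac{\Delta_0e^{-r/a}}{8\pi r}\,\big(J_0(\kappa_0r),\,J_1(\kappa_0r)\big),\qquad \kappa_0=\frac{\Delta_0}V=\sqrt{8\pi n_0a}.$$

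Since $n_0=n_B[1+O(\varepsilon)]$, this is Eq. (6). The oscillations are thus a property of the true gas, and at this order they do not depend on $a_{dd}$.

**Fluctuations.** Amplitude fluctuations enter $M$ through $\sigma_2$, and phase fluctuations through $\sigma_1$. At $\omega=0$ the eigenstate $\sigma_2=-1$ evolves as $e^{i\kappa_0z}$. Amplitude fluctuations preserve this state, while phase fluctuations take it to the state that evolves as $e^{-i\kappa_0z}$. To second order its diagonal element is

$$\langle W\rangle=e^{i\kappa_0r}\Big\{1-\frac1{V^2}\int_0^rdz\,(r-z)\big[C_1(z)+C_2(z)e^{-2i\kappa_0z}\big]\Big\}.$$

At large $z$, Eq. (4) gives $C_1\sim z^{-4}$ and $C_2\sim z^{-2}$. The braces therefore tend to $1+i\,\delta k\,r$ plus a bounded term of order $\varepsilon$. Dyson's equation exponentiates the secular term, which shifts the complex momentum by

$$\delta k=\frac i{V^2}\int_0^\infty dz\,\big[C_1(z)+C_2(z)e^{-2i\kappa_0z}\big].\tag{14}$$

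At small $z$, $C_1$ and $C_2$ behave as $\mp1/z$, and these singularities cancel. The region $z\lesssim a$, where Eq. (13) fails, contributes only $O(\varepsilon^3/a)$.

At general $\omega$, the same calculation replaces the bracket in Eq. (14) by

$$\frac{\Delta_0^2}{s^2}C_1+\Big(\frac{\omega^2}{s^2}C_1+C_2\Big)e^{-2isz/V}.$$

The shifted momentum is even and analytic in $\omega$ near the real axis. The frequency integral is thus still dominated by the stationary point $\omega=0$, which supplies the factor $r^{-1/2}$ in Eq. (1).

Time reversal makes the average invariant under $\Delta_2\to-\Delta_2$. At $\omega=0$ this operation turns $W$ into $W^*$, and also into $\sigma_2W\sigma_2$. Hence $\langle W\rangle$ is a real combination of $1$ and $i\sigma_2$. It follows that $g_{\uparrow\downarrow}$ and $g_{\uparrow\uparrow}$ keep equal envelopes and remain in quadrature.

It remains to evaluate Eq. (14). At this order we may replace $\kappa_0$ by $\kappa_B$ in it. We use $\lambda^2/V^2=8\pi a$ and

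$$\int_0^\infty\frac{\sin pz}{pz}\,e^{-2i\kappa_Bz}dz=\frac{\pi}{2p}\,\theta(p-2\kappa_B)-\frac i{2p}\ln\Big|\frac{p+2\kappa_B}{p-2\kappa_B}\Big| .$$

With Eq. (4), this gives

$${\rm Re}\,\delta k=\frac a{2\pi}\int_0^\infty dp\,\Big(\sqrt{p^2+p_h^2}-p\Big)\ln\Big|\frac{p+2\kappa_B}{p-2\kappa_B}\Big|=\frac{ap_h^2}{2\pi}B(\beta),\tag{15}$$

$${\rm Im}\,\delta k=\frac a2\int_0^\infty p\,dp\,\Big[S_p-1+\Big(\frac1{S_p}-1\Big)\theta(p-2\kappa_B)\Big]=\frac{ap_h^2}4\big(1-\beta-e^{-\beta}\sinh\beta\big),\tag{16}$$

where $\sinh\beta=2\kappa_B/p_h=\sqrt{2/\alpha}$. Both integrals are done in the Appendix.

Now $\kappa=\kappa_0+{\rm Re}\,\delta k$. Equation (15) gives the first term of $c(\alpha)$, and the depletion in Eq. (3) gives the second. This establishes Eq. (7). Adding Eq. (16) to the bracket in Eq. (12), with $a^3\Delta_0^2/8=4\pi n_Ba^2$, gives Eq. (8).

## V. The spin correlation function

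If Wick's theorem held, Eq. (6) would give

$$G_s=-f^2\,(J_0^2+J_1^2)=-f^2\Big[1-\frac{x^2}4+O(x^4)\Big].\tag{17}$$

This is also the BEC limit of the theory of Ref. [5]. For the full Hamiltonian, as $\varepsilon\to0$ at fixed $x=\kappa_Br$, we find instead

$$G_s=-f^2\Big[1+\Big(9\ln3-\frac{40}3\ln2-\frac7{12}\Big)x^2+O(x^4)\Big].\tag{18}$$

The coefficient of $x^2$ is $+0.062$ rather than $-0.25$.

**Two lines.** The spin density is the identity in Nambu space, and it vanishes in every configuration of the singlet pair field. Therefore, exactly,

$$2G_s(r)=-\big\langle{\rm Tr}\,{\cal K}^{-1}(\vec r,0)\,{\cal K}^{-1}(0,\vec r)\big\rangle .$$

Two fermion lines now run along the same segment. A vacuum dimer can pass from one to the other at equal $z$, without the exponential cost found in Sec. IV.

By Eq. (11), each line is a zigzag of slope $\pm1$ in the plane $(z,\ell=V\tau)$, which starts and ends at $\ell=0$. Its maxima emit dimers and its minima absorb them. A corner attached to the condensate has weight $\kappa_B\,dz$, and a line with $2j+1$ corners has the sign $(-1)^j$. The spin vertex does not reverse the direction of time, so the two lines have opposite slopes at each end.

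A line with one corner gives $f$. Now take a line with three corners, the middle one at $(z,\ell)$. The outer two are then fixed, and $|\ell|\le\ell_z=\min(z,r-z)$. The weight of this line relative to $f$ is

$$-\tfrac12\kappa_B^2\,dz\,d\ell .\tag{19}$$

As a check, this integrates to $-x^2/4$, the second term of $J_0$. All the diagrams without dimer exchange add up to Eq. (17).

**Dimer exchange.** A vacuum dimer joins a maximum of one line to a later minimum of the other, at the same $z$. The lines must therefore be approaching each other just before the exchange, and receding just after it. They recede at $z=0$ and approach at $z=r$, so each line needs one condensate corner before the exchange and one after it.

At relative order $x^2$ there is thus a single diagram. It consists of two three-corner lines of opposite orientation, whose middle corners are joined by $D_0$. Let these corners be at $(z,\ell_1)$ and $(z',\ell_2)$, with $\ell_1>\ell_2$. Their factor $\kappa_B^2$ is replaced by $D_0/V^2$, taken at the time $t=(\ell_1-\ell_2)/V$.

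Integrating Eq. (2) over $z'$ leaves $\lambda^2e^{-\rho^2/2t}/(2\pi t)$, where $\vec\rho$ is the transverse separation of the lines. By Eq. (11) they are independent Brownian bridges in the transverse plane. Each component of $\vec\rho$ thus has variance $\sigma^2=4z(r-z)/(Vr)$, and averaging over $\vec\rho$ gives

$$\frac{\lambda^2}{2\pi V^2(t+\sigma^2)}=\frac{8}{\ell_1-\ell_2+4z(r-z)/r}.$$

The two signs from Eq. (19) cancel, so the diagram adds to the bracket of Eq. (17) the term

$$2\kappa_B^2\int_0^rdz\int_0^{2\ell_z}\frac{(2\ell_z-\ell)\,d\ell}{\ell+4z(r-z)/r}=2x^2\int_0^1du\Big[u(3-u)\ln\frac{3-u}{2-u}-u\Big].$$

The last integral equals $\frac92\ln3-\frac{20}3\ln2-\frac16$, which gives Eq. (18). The Bogoliubov correlators, the local vertices and the corrections to the zigzag picture are all smaller by a factor $a/r=O(\varepsilon)$.

## VI. Final remarks

The oscillating exponential decay found in mean field survives in the true dilute dimer gas, for the pair function and for the one-body density matrix. So does their phase locking. The first correction to the wavenumber depends only on $a_{dd}/a$, and comes from the depletion and the phase fluctuations of the dimer condensate.

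The identification of the density correlations with the squares of these functions does not survive. Its failure for the total density is known to be caused by phonons [5]. Equation (18) shows that it also fails in the spin channel, by an amount that stays finite in the dilute limit. Equations (7) and (18) contain no adjustable parameter, and can serve as benchmarks for approximate theories of the crossover.

Three questions remain open. We have not evaluated $t_3$, which requires solving the atom-dimer equation at imaginary momentum. We have obtained only the first nontrivial term of the scaling function in Eq. (18), and not its behavior at large $x$. Finally, near unitarity there is no small parameter, and there our results are limited to the mean-field theorem of Sec. III.

## Appendix: Contour deformation and integrals

### Proof of the theorem

For $r>0$ the branch-cut representations of Refs. [1,5] read

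$$g_{\uparrow\downarrow}=\frac{\Delta\,{\rm Im}\,I_0}{4\pi^2r},\qquad g_{\uparrow\uparrow}=-\frac{\Delta\,{\rm Re}\,I_1}{4\pi^2r},\qquad \phi_{\rm BCS}=-\frac{\Delta\,{\rm Im}\,I_2}{2\pi^2r},$$

$$(I_0,I_1,I_2)=\int_0^\infty(1,\ \cosh t,\ \sinh^2t)\,e^{ikr}\,dt,\qquad k^2=\mu+i\Delta\cosh t .$$

We move the path in $k$ to the vertical half-line $k=\kappa+iy$, $y\ge q$. No branch point is crossed, and $e^{ikr}$ decays on the closing arc. Put $w=(k+k_0)(k+\bar k_0)$, $h=2k/\sqrt w$ and $\zeta=(y^2-q^2)/(2\kappa y)$. Since $\Delta=2\kappa q$, on this line

$$dt=\frac{h\,dy}{\sqrt{y^2-q^2}},\qquad \cosh t=\frac yq(1+i\zeta),\qquad \sinh^2t=\frac{(y^2-q^2)\,w}{\Delta^2},\tag{A1}$$

and $h(q)=(k_0/\kappa)^{1/2}$.

**Part (a).** Freeze $h$, $w$ and $\zeta$ at $y=q$. The integrals of $e^{-yr}$ against the remaining weights

$$(y^2-q^2)^{-1/2},\qquad (y/q)(y^2-q^2)^{-1/2},\qquad (y^2-q^2)^{1/2}$$

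are $K_0(qr)$, $K_1(qr)$ and $qK_1(qr)/r$. This gives the main terms of Eq. (5).

To bound the errors, let $b=y-q$ and $P=[(1+ib/2k_0)(1+ib/2\kappa)]^{-1/2}$, so that

$$R\equiv h(y)/h(q)=(1+ib/k_0)P .$$

For ${\rm Re}\,Z\ge0$ one has $|(1+Z)^{-1/2}|\le1$ and $|(1+Z)^{-1/2}-1|\le|Z|/2$. Hence $|P|\le1$, $|P-1|\le b/2\kappa$ and $|P|^{-1}\le1+b/2\kappa$. Also $0\le\zeta\le b/\kappa$. It follows that

$$|R-1|\le\frac{3b}{2\kappa},\qquad |R(1+i\zeta)-1|\le\frac{5b}{2\kappa}+\frac{b^2}{\kappa^2},\qquad |RP^{-2}-1|\le\frac{3b}{2\kappa}+\frac{3b^2}{4\kappa^2}.$$

The errors $\eta_0,\eta_1,\eta_2$ are the averages of these three differences, taken with $e^{-br}$ times the corresponding weight.

The first two weights decrease with $b$, so $\langle b\rangle\le1/r$ and $\langle b^2\rangle\le2/r^2$. The third weight divided by $b$ decreases, so there $\langle b\rangle\le2/r$ and $\langle b^2\rangle\le6/r^2$. In each case $|\eta_j|\le3/x+5/x^2$.

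**Part (b).** We first bound the phases of the integrands. From $4/h^2=1+2\kappa/k+|k_0|^2/k^2$,

$$\frac{4|k|^4}{h^2}=Q-2i\kappa y\,(|k|^2+|k_0|^2),$$

$$Q=|k|^4+2\kappa^2|k|^2+|k_0|^2(\kappa^2-y^2)>|k|^2(y^2-q^2).$$

Therefore $0<\arg h<\pi/4$, and

$$2\tan(\arg h)<\tan(2\arg h)<\frac{4\kappa y}{y^2-q^2}=\frac2\zeta .$$

This gives $0<\arg[h(1+i\zeta)]<\pi/2$. By Eq. (A1), $I_0$ and $I_1$ are nonzero and have phases $x+\delta_0$ and $x+\delta_1$, with $0<\delta_0<\pi/4$ and $0<\delta_1<\pi/2$. Consequently:

- $g_{\uparrow\downarrow}$ has the sign $(-1)^j$ for $j\pi\le x\le j\pi+3\pi/4$, $j\ge0$;
- $g_{\uparrow\uparrow}$ has the sign $(-1)^{j-1}$ for $j\pi-\pi/2\le x\le j\pi$, $j\ge1$.

Each function thus changes sign across each of its windows in the theorem, while the other function keeps a fixed sign there.

To count the zeros, put $\xi=k^2-\mu$ for real $k$ and use the identities

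$$\xi\,u_kv_k=\frac\Delta2-\Delta v_k^2,\qquad \xi\,v_k^2=\Delta u_kv_k-\frac\Delta2\frac{v_k}{u_k},\qquad \frac{d}{d\xi}\frac{v_k}{u_k}=-\frac{2v_k^2}\Delta .$$

The last one gives $r\phi_{\rm BCS}=-4g_{\uparrow\uparrow}'/\Delta$. The first two then become, for $r>0$,

$$(rg_{\uparrow\downarrow})''+\mu\,rg_{\uparrow\downarrow}=\Delta\,rg_{\uparrow\uparrow},\qquad (r^2g_{\uparrow\uparrow})''+\Big(\mu-\frac2{r^2}\Big)r^2g_{\uparrow\uparrow}=-\Delta\,r^2g_{\uparrow\downarrow}.$$

Both have the form $F''+UF=H$, with $U\le\mu<\kappa^2$ and with $H$ of fixed sign on the relevant window. The windows are shorter than $\pi/\kappa$, so by Sturm comparison $\chi''+U\chi=0$ has a positive solution on each of them. Then

$$[\chi^2(F/\chi)']'=\chi H .\tag{A2}$$

By Rolle's theorem, $F$ has at most two zeros in the window, counted with multiplicity. Its signs at the ends are opposite, so it has exactly one, and this zero is simple.

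Only $g_{\uparrow\uparrow}$ on $0<x<\pi/2$ is left. Take the solution $\chi\sim r^2$ that is regular at the origin, which is positive up to $x=\pi/2$. The ratio $F/\chi$ is positive at both ends, because $g_{\uparrow\uparrow}(0)=n/2$. Since $H<0$, Eq. (A2) excludes an interior minimum. Hence $g_{\uparrow\uparrow}>0$ on this interval. ∎

### The integrals in Eqs. (15) and (16)

In Eq. (15) put $p=p_h\sinh t$. The algebraic factor times $dp$ becomes $\frac12p_h^2(1+e^{-2t})\,dt$. The logarithm becomes $L=\Lambda(t-\beta)-\Lambda(t+\beta)$, where

$$\Lambda(t)=-\ln|\tanh(t/2)|=2\sum_{j\ {\rm odd}}\frac{e^{-j|t|}}j .$$

Termwise integration gives

$$\int_0^\infty L\,dt=2\int_0^\beta\Lambda\,dt=\frac{\pi^2}2-4\sum_{j\ {\rm odd}}\frac{e^{-j\beta}}{j^2}.$$

Integration by parts, with a principal value at $t=\beta$, gives

$$\int_0^\infty e^{-2t}L\,dt=\frac12\int_0^\infty e^{-2t}\Big[\frac1{\sinh(t+\beta)}-\frac1{\sinh(t-\beta)}\Big]dt=2\sinh2\beta\;{\rm artanh}\,e^{-\beta}-2\sinh\beta .$$

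Half the sum of these two results is $B(\beta)$.

In Eq. (16), cut both terms at $p=p_h\sinh t_c$. As $t_c\to\infty$ their integrals are

$$\tfrac12p_h^2\big(\tfrac12-t_c\big)\qquad\text{and}\qquad\tfrac12p_h^2\big(\tfrac12+t_c-\beta-e^{-\beta}\sinh\beta\big).$$

The cutoff cancels in the sum, which gives Eq. (16).
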